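\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sspan}{\operatorname{span}}

\title[Symplectic leaves of positroid varieties]{Symplectic leaves of positroid varieties and pairs of triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

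\begin{document}

\begin{abstract}
Hua and Polishchuk proved that every open positroid variety in $G(k,n)$ is a torus orbit of symplectic leaves, and that it fibers smoothly over an algebraic torus with the leaves of the twisted standard Poisson structure as fibers. Their proof uses shifted Poisson structures and the classification of vector bundles on a Kodaira cycle. We give a short proof based on Gaussian elimination. It also shows that the fibration is trivial, and expresses it by monomials in the Pl\"ucker coordinates of the Grassmann necklace.
\end{abstract}

\maketitle

\section{Introduction}

Open positroid varieties (see Definition \ref{def: positroid}) are obtained by prescribing the rank of every cyclically consecutive set of columns of a $k\times n$ matrix. They are the pieces of a decomposition
\begin{equation}\label{eq: strat}
G(k,n)=\bigsqcup_{f\in B(k,n)}X_f
\end{equation}
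indexed by bounded affine permutations, which was studied by Postnikov \cite{Po} and by Knutson, Lam and Speyer \cite{KLS}.

This decomposition has a meaning in Poisson geometry. Goodearl and Yakimov \cite{GY} determined the $T$-leaves, that is, the torus orbits of symplectic leaves, of the standard Poisson structure $\pi$ on any partial flag variety. For $G(k,n)$ these are the $X_f$. Finding the individual leaves is a finer problem, since one has to control connected components. For semisimple groups it was solved by Kogan and Zelevinsky \cite{KZ}.

Hua and Polishchuk \cite{HP} solved it for a twist $\pi'$ of the standard structure on $G(k,n)$. Their main theorem recovers the description of the $T$-leaves, and asserts that the leaves of $\pi'$ in $X_f$ are the fibers of a smooth surjection onto a torus of dimension $p(f)-1$. Here $p(f)$ is the number of cycles of $i\mapsto f(i)+1$ on $\Z/n\Z$. To prove this, they identify $\pi'$ with a Feigin--Odesskii bracket by computing Massey products, use a shifted Poisson structure on a stack of complexes to relate leaves to vector bundles on a Kodaira cycle, and then classify the bundles that occur.

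In this paper we prove that theorem by working directly with matrices (see Theorem \ref{thm: main}). Call a pair $(b_+,b_-)$ of invertible upper and lower triangular matrices a \emph{link} from a subspace $U\subset\C^n$ to a subspace $U'$ if $b_+$ and $b_-$ induce the same isomorphisms $U\to U'$ and $\C^n/U\to\C^n/U'$. There are two steps. First, two points lie on the same leaf of $\pi'$ exactly when they are joined by a link in which the diagonal of $b_+$ is the cyclic shift of the diagonal of $b_-$ (Proposition \ref{prop: leaves}). Second, two points are joined by a link exactly when they lie in the same $X_f$, and the possible diagonals can be read off from the shortest linear relations among the columns (Proposition \ref{prop: links}). Comparing the two statements shows that the leaves in $X_f$ are the common level sets of the functions
\[
\kappa_\gamma=\prod_{i\in\gamma}\frac{\Delta_{I_i}}{\Delta_{I_{i+1}}},
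\]
where $\gamma$ is a cycle of $i\mapsto f(i)+1$ and $(I_i)$ is the Grassmann necklace of $f$. This formula, and the triviality of the fibration, are additions to the theorem of \cite{HP}.

Both steps have antecedents. The first is a concrete case of the description of leaves by dressing transformations and intersections of orbits, due to Semenov-Tian-Shansky \cite{STS}, Karolinsky \cite{Ka}, and Lu and Yakimov \cite{LY}. Its connectedness argument is in the spirit of Richardson \cite{Ri}. The second is a form of the affine Bruhat decomposition, whose relation to positroids is explained in \cite{KLS}. The shortest relations are the characteristic generators of Koetter and Vardy \cite{KV}, and they appear in reduced form in the work of Muller \cite{Mu} and of Docampo and Muller \cite{DM}. We prove both steps from scratch. We take for granted only basic facts about symplectic leaves and the setting of the theorem: $\pi$ and $\pi'$ are $T$-invariant Poisson structures, and \eqref{eq: strat} is a partition into nonempty locally closed sets. In particular, we assume neither the theorem of \cite{GY} nor the smoothness, irreducibility or dimension of $X_f$. The results of \cite{HP} on vector bundles and their moduli stacks are neither used nor reproved.

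Section \ref{sec: poisson} describes the leaves of $\pi'$ in terms of links. Section \ref{sec: affper} classifies links. In Section \ref{sec: appl} we deduce the main theorem and give examples.

Throughout, the ground field is $\C$ and $0<k<n$.

\section{The twisted standard Poisson structure}\label{sec: poisson}

\subsection{The bivector field and triangular matrices}

A point of $G(k,n)$ is the row space of a $k\times n$ matrix $M$ of rank $k$. Let $\chi(A)$, for $A\in\mathfrak{gl}_n$, be the vector field generated by the action $M\mapsto Mg^{t}$ of $\GL_n$ on row spaces, and let $E_{ij}$ be the matrix units. As in \cite{HP}, the standard and twisted standard Poisson structures are
\[
\pi=\sum_{i<j}\chi(E_{ij})\wedge\chi(E_{ji}),\qquad
\pi'=\pi+\sum_{i<j}\chi(E_{ii})\wedge\chi(E_{jj}).
\]
Both are invariant under the diagonal torus $T\subset\GL_n$. A \emph{$T$-leaf} is a set $T\cdot S$, where $S$ is a symplectic leaf.

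We will record a point by the subspace $U=\ker M$ of $V=\C^n$, and from now on we let $\GL_n$ and $T$ act by $U\mapsto gU$. Let $\psi(A)$ be the vector fields of this action. Since $\ker(Mg^t)=(g^t)^{-1}U$, we have $\chi(A)=-\psi(A^t)$, and so
\begin{equation}\label{eq: pi}
\pi=\sum_{i<j}\psi(E_{ji})\wedge\psi(E_{ij}),\qquad
\pi'=\pi+\sum_{i<j}\psi(E_{ii})\wedge\psi(E_{jj}).
\end{equation}
The tangent space at $U$ is $\Hom(U,V/U)$. The cotangent space is
\[
\fn_U=\{\xi\in\End(V)\mid \xi V\subset U,\ \xi U=0\},
\]
with the pairing $\langle\xi,\psi(A)\rangle=\tr(\xi A)$. Note that $N_U=1+\fn_U$ is a unipotent group with Lie algebra $\fn_U$. For a bivector $\Pi$ we write $\Pi^\sharp(\xi)=\Pi(\xi,\cdot)$.

Let $B_+,B_-\subset\GL_n$ be the upper and lower triangular subgroups. Indices of diagonal entries are read modulo $n$. Consider the group
\[
H=\{(b_+,b_-)\in B_+\times B_-\mid (b_+)_{jj}=(b_-)_{j+1,j+1}\text{ for all }j\in\Z/n\Z\}.
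\]
Its Lie algebra $\fh$ consists of the triangular pairs satisfying the same equations.

\begin{lem}\label{lem: sharp}
Every $\xi\in\fn_U$ can be written as $\beta_+-\beta_-$ with $(\beta_+,\beta_-)\in\fh$ depending linearly on the matrix $\xi$. For any $(\beta_+,\beta_-)\in\fh$ with $\beta_+-\beta_-=\xi$ one has
\[
\pi'^\sharp(\xi)=2\psi(\beta_-)_U.
\]
\end{lem}

\begin{proof}
Let $\xi_+$ and $\xi_-$ be the strictly upper and strictly lower triangular parts of $\xi$, and put $\sigma_j=\xi_{11}+\dots+\xi_{jj}$. Since $\xi$ is nilpotent, $\sigma_0=\sigma_n=0$. Hence the pair
\[
\beta_+=\xi_++\diag(\sigma_1,\dots,\sigma_n),\qquad
\beta_-=-\xi_-+\diag(\sigma_0,\dots,\sigma_{n-1})
\]
lies in $\fh$, and its difference is $\xi$. We have $\langle\xi,\psi(E_{ij})\rangle=\xi_{ji}$ and $\sum_{i<j}\xi_{ii}-\sum_{i>j}\xi_{ii}=\sigma_{j-1}+\sigma_j$ for each $j$. So \eqref{eq: pi} gives
\[
\pi'^\sharp(\xi)=\psi\big(\xi_+-\xi_-+\diag(\sigma_{j-1}+\sigma_j)\big)_U=\psi(\beta_++\beta_-)_U.
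\]
This equals $2\psi(\beta_-)_U$, because $\psi(\xi)_U=0$. Any other pair in $\fh$ with difference $\xi$ is obtained by adding one scalar matrix to both terms, which does not change $\psi(\beta_-)$.
\end{proof}

\subsection{Symplectic leaves and links}

Two points of a holomorphic Poisson manifold $(X,\Pi)$ lie on the same leaf if one can be moved to the other by a sequence of flows of local Hamiltonian vector fields. Equivalently, they are joined by a \emph{cotangent path}: a piecewise smooth path $x(s)$, $0\le s\le1$, with a piecewise smooth family of covectors $\xi(s)$ at $x(s)$ such that $\dot x=\Pi^\sharp(\xi)$ (see, e.g., \cite{CFM}). We begin with a standard observation, also made in \cite{HP}.

\begin{lem}\label{lem: twist}
The structures $\pi$ and $\pi'$ have the same $T$-leaves.
\end{lem}

\begin{proof}
Let $(U(s),\xi(s))$ be a cotangent path for $\pi$. By \eqref{eq: pi}, $\pi'^\sharp(\xi)=\pi^\sharp(\xi)+\psi(\theta)$ for a diagonal matrix $\theta(s)$ that is linear in $\xi(s)$. Put $t(s)=\exp\int_0^s\theta\in T$. The path $t(s)U(s)$ has velocity $t_*\pi'^\sharp(\xi)=\pi'^\sharp(t\xi t^{-1})$, so it is a cotangent path for $\pi'$. Thus each leaf of $\pi$ lies in a $T$-leaf of $\pi'$. The same argument applies with $\pi$ and $\pi'$ exchanged.
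\end{proof}

\begin{definition}
A \emph{link} from $U$ to $U'$ is a pair $(b_+,b_-)\in B_+\times B_-$ such that
\begin{equation}\label{eq: link}
b_-U=U',\qquad (b_+-b_-)U=0,\qquad (b_+-b_-)V\subset U'.
\end{equation}
\end{definition}

These conditions say that $b_+$ and $b_-$ induce the same isomorphisms $U\to U'$ and $V/U\to V/U'$. Hence $(b_+^{-1},b_-^{-1})$ is a link from $U'$ to $U$. They can also be written as $b_-U=U'$ and $b_-^{-1}b_+\in N_U$.

\begin{prop}\label{prop: leaves}
Two points $U$ and $U'$ lie on the same symplectic leaf of $\pi'$ if and only if $H$ contains a link from $U$ to $U'$.
\end{prop}

\begin{proof}
Put $H_U=\{(b_+,b_-)\in H\mid b_-^{-1}b_+\in N_U\}$. We must show that the leaf through $U$ is $\{b_-U\mid (b_+,b_-)\in H_U\}$.

\medskip\noindent
{\bf Step 1}. \emph{$H_U$ is a connected manifold.} Let $\Omega=N_U\cap B_-B_+$. This is the subset of the affine space $N_U$ where the leading principal minors are nonzero. It contains $1$, so it is a connected manifold. Write $g\in\Omega$ in Gauss form $g=u_-du_+$, with $u_\pm\in B_\pm$ unipotent and $d\in T$. The solutions of $b_-^{-1}b_+=g$ in $B_+\times B_-$ are
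\[
b_+=tdu_+,\qquad b_-=tu_-^{-1},\qquad t\in T.
\]
Such a pair lies in $H$ if and only if $t_{j+1}=d_jt_j$ for all $j\in\Z/n\Z$. Since $\prod d_j=\det g=1$, these equations have exactly one solution for each value of $t_1$. Thus $H_U\cong\Omega\times\C^*$.

\medskip\noindent
{\bf Step 2}. Let $b(s)=(b_+(s),b_-(s))$ be a piecewise smooth path in $H$ starting at the identity. Set $\beta_\pm=\dot b_\pm b_\pm^{-1}$ and $g=b_-^{-1}b_+$. Then $\dot gg^{-1}=b_-^{-1}(\beta_+-\beta_-)b_-$. The path $g$ stays in $N_U$ if and only if $\dot gg^{-1}$ stays in $\fn_U$. Therefore
\begin{equation}\label{eq: path}
b(s)\in H_U\text{ for all }s\quad\Longleftrightarrow\quad
\beta_+(s)-\beta_-(s)\in\fn_{b_-(s)U}\text{ for all }s.
\end{equation}

\medskip\noindent
{\bf Step 3}. By Step 1, any element of $H_U$ is the end of a smooth path $b(s)$ in $H_U$ starting at the identity. By \eqref{eq: path} and Lemma \ref{lem: sharp}, the velocity of $b_-(s)U$ is $\psi(\beta_-)=\frac12\pi'^\sharp(\beta_+-\beta_-)$. So $b_-(s)U$ is a cotangent path, and its end lies on the leaf through $U$.

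Conversely, let $(U(s),\xi(s))$ be a cotangent path starting at $U$. Lemma \ref{lem: sharp} gives a piecewise smooth family $(\beta_+(s),\beta_-(s))\in\fh$ with $\beta_+-\beta_-=2\xi$ and $\dot U=\psi(\beta_-)$. Solve the linear equations $\dot b_\pm=\beta_\pm b_\pm$, $b_\pm(0)=1$, to get a path $b(s)$ in $H$. The paths $b_-(s)U$ and $U(s)$ are integral curves of $\psi(\beta_-(s))$ with the same initial point, so they coincide. By \eqref{eq: path}, $b(1)\in H_U$.
\end{proof}

\section{Affine permutations and periodic relations}\label{sec: affper}

\subsection{Shortest relations}

The set $B(k,n)$ of \emph{bounded affine permutations} consists of the bijections $f:\Z\to\Z$ with $f(i+n)=f(i)+n$, $i\le f(i)\le i+n$ and $\sum_{i=1}^n(f(i)-i)=kn$. Let $U=\ker M$. Extend the columns of $M$ to a sequence $(v_i)_{i\in\Z}$ with $v_{i+n}=v_i$, and put
\[
f_U(i)=\min\{j\ge i\mid v_i\in\sspan(v_{i+1},\dots,v_j)\}.
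\]

\begin{definition}\label{def: positroid}
The \emph{open positroid variety} of $f\in B(k,n)$ is $X_f=\{U\mid f_U=f\}$, with its reduced structure.
\end{definition}

The sets $X_f$ are nonempty and locally closed, and they partition $G(k,n)$ \cite[Section 5]{KLS}.

Let $E=V\otimes\C[z,z^{-1}]$. Extend the standard basis $e_1,\dots,e_n$ of $V$ to a basis $(e_i)_{i\in\Z}$ of $E$ by $e_{i+n}=ze_i$. We say that a nonzero element $x=\sum x_le_l$ \emph{runs from $i$ to $j$} if $i$ and $j$ are the smallest and largest indices $l$ with $x_l\ne0$. We call $x_i$ and $x_j$ its \emph{first} and \emph{last} coefficients. The linear relations among the $v_i$ form the $\C[z,z^{-1}]$-module
\[
K_U=\Big\{x\in E\ \Big|\ \sum x_lv_l=0\Big\}=\{x\in E\mid x|_{z=1}\in U\},
\]
which is generated by $U$ and $(1-z)V$.

Write $f=f_U$. By definition, $f(i)$ is the least $j$ such that some element of $K_U$ runs from $i$ to $j$. Choose $r_i\in K_U$ running from $i$ to $f(i)$, with first coefficient $1$, in such a way that $r_{i+n}=zr_i$. Let $a_i(U)\in\C^*$ be the last coefficient of $r_i$.

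\begin{lem}\label{lem: basis}
The $r_i$, $i\in\Z$, form a $\C$-basis of $K_U$. If $S\subset\Z$ is finite and nonempty and all $c_i\neq0$, then $\sum_{i\in S}c_ir_i$ runs from $\min S$ to $\max f(S)$.
\end{lem}

\begin{proof}
Since $f$ is injective, the $r_i$ have distinct first indices and distinct last indices. This proves the second assertion and linear independence. If $x\in K_U$ runs from $i$ to $j$, then $f(i)\le j$, so $x-x_ir_i$ is supported in $[i+1,j]$. By induction on $j-i$, the $r_i$ span $K_U$.
\end{proof}

Put $J_i=\{l\ge i\mid f^{-1}(l)<i\}\subset[i,i+n-1]$, and let $I_i\subset\{1,\dots,n\}$ be its reduction modulo $n$. The $n$-periodic sequence $(I_i)$ is the \emph{Grassmann necklace} of $f$. We write $\Delta_I$ for the maximal minor of $M$ with column set $I$.

\begin{lem}\label{lem: necklace}
Each $I_i$ has $k$ elements, and $\Delta_{I_i}$ vanishes nowhere on $X_f$. Moreover,
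\[
a_i=\pm\Delta_{I_i}/\Delta_{I_{i+1}}\quad\text{on }X_f,
\]
with a sign depending only on $f$ and $i$. In particular, $a_i$ does not depend on the choice of $r_i$.
\end{lem}

\begin{proof}
For $l\ge i$, the vector $v_l$ lies in $\sspan(v_i,\dots,v_{l-1})$ if and only if some element of $K_U$ runs from an index $\ge i$ to $l$. By Lemma \ref{lem: basis}, this means that $f^{-1}(l)\ge i$. Hence $(v_l)_{l\in J_i}$ is the basis of $\C^k$ selected greedily from $v_i,v_{i+1},\dots$, which proves the first sentence.

If $f(i)=i$, then $a_i=1$ and $J_{i+1}=J_i$. Otherwise $J_{i+1}$ is obtained from $J_i$ by replacing $i$ with $f(i)$. The relation $r_i$ gives $v_i+a_iv_{f(i)}\in\sspan(v_{i+1},\dots,v_{f(i)-1})$, and this space is spanned by the $v_l$ with $l\in J_{i+1}$ and $l<f(i)$. So $-a_i$ is the coefficient of $v_{f(i)}$ in the expansion of $v_i$ in the basis $(v_l)_{l\in J_{i+1}}$. Now apply Cramer's rule.
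\end{proof}

\subsection{Classification of links}

The idea is that a link corresponds to an isomorphism $K_U\to K_{U'}$ that preserves first and last indices, namely $(b_--zb_+)/(1-z)$.

\begin{prop}\label{prop: links}
Let $t^+,t^-\in T$. There is a link $(b_+,b_-)$ from $U$ to $U'$ with diagonal parts $t^+,t^-$ if and only if $U$ and $U'$ lie in the same $X_f$ and
\begin{equation}\label{eq: diag}
a_i(U')/a_i(U)=t^+_{f(i)}/t^-_i\qquad\text{for all }i.
\end{equation}
\end{prop}

\begin{proof}
For any $(b_+,b_-)\in B_+\times B_-$ and $i\in\Z$, the element $(b_--zb_+)e_i$ runs from $i$ to $i+n$, with first coefficient $(b_-)_{ii}$ and last coefficient $-(b_+)_{ii}$. Comparing with $(1-z)e_i=e_i-e_{i+n}$ gives the following.
\begin{enumerate}
\item[$(*)$] If $x\in E$ runs from $i$ to $j$ and $y\in E$ satisfies $(1-z)y=(b_--zb_+)x$, then $y$ runs from $i$ to $j$, with $y_i=(b_-)_{ii}x_i$ and $y_j=(b_+)_{jj}x_j$.
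\end{enumerate}

Suppose that $(b_+,b_-)$ is a link from $U$ to $U'$ with diagonal parts $t^\pm$. By \eqref{eq: link}, the operator $(b_--zb_+)/(1-z)$ sends $u\in U$ to $b_-u\in U'$, and it sends $(1-z)v$, for $v\in V$, to $(b_--zb_+)v\in K_{U'}$. So it maps $K_U$ into $K_{U'}$. Applying $(*)$ to $x=r_i$, we get $f_{U'}(i)\le f_U(i)$. The inverse link gives the opposite inequality, so $f_U=f_{U'}=f$. The image of $r_i$ is then a shortest relation for $U'$, with first coefficient $t_i^-$ and last coefficient $t^+_{f(i)}a_i(U)$. This proves \eqref{eq: diag}.

Conversely, suppose that $U,U'\in X_f$ satisfy \eqref{eq: diag}. Let $(r_i)$ and $(r_i')$ be the bases of $K_U$ and $K_{U'}$, and define a linear map
\[
\Phi:K_U\to K_{U'},\qquad \Phi(r_i)=t_i^-r_i'.
\]
It commutes with $z$, and by Lemma \ref{lem: basis} it preserves first and last indices. In particular, $\Phi((1-z)e_i)$ runs from $i$ to $i+n$. For $1\le i\le n$, we separate its terms with indices $\le n$ from those with indices $>n$ and write
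\[
\Phi((1-z)e_i)=b_-e_i-zb_+e_i.
\]
This defines $b_-\in B_-$ and $b_+\in B_+$. By $\C[z,z^{-1}]$-linearity,
\begin{equation}\label{eq: Phi}
(1-z)\Phi(x)=\Phi((1-z)x)=(b_--zb_+)x\qquad\text{for all }x\in K_U.
\end{equation}

We check \eqref{eq: link}. Since $b_-e_i-zb_+e_i\in K_{U'}$, we have $(b_--b_+)V\subset U'$. For $u\in U$, setting $z=1$ in \eqref{eq: Phi} gives $b_+u=b_-u$. Then \eqref{eq: Phi} gives $b_-u=\Phi(u)\in K_{U'}\cap V=U'$, so $b_-U=U'$ by dimension. Thus $(b_+,b_-)$ is a link.

Finally, apply $(*)$ to $x=r_i$ and $y=t^-_ir_i'$. We get $(b_-)_{ii}=t^-_i$ and $(b_+)_{f(i),f(i)}=t_i^-a_i(U')/a_i(U)=t^+_{f(i)}$. As $f$ is bijective, the diagonal parts are $t^-$ and $t^+$.
\end{proof}

\section{Applications}\label{sec: appl}

\subsection{Symplectic leaves of positroid varieties}

For $f\in B(k,n)$, let $\Gamma(f)$ be the set of cycles, including fixed points, of the permutation $i\mapsto f(i)+1$ of $\Z/n\Z$. Put $p(f)=|\Gamma(f)|$. This agrees with \cite{HP}, where $p(f)$ is the number of orbits of $i\mapsto f(i+1)$ on $\Z$ up to translation by multiples of $n$: the two permutations are conjugate by $i\mapsto i+1$. Consider the torus
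\[
T_f=\Big\{y\in(\C^*)^{\Gamma(f)}\ \Big|\ \prod_\gamma y_\gamma=1\Big\}\cong(\C^*)^{p(f)-1}.
\]
By Lemma \ref{lem: necklace}, the functions
\[
\kappa_\gamma=\prod_{i\in\gamma}\frac{\Delta_{I_i}}{\Delta_{I_{i+1}}}=\pm\prod_{i\in\gamma}a_i,\qquad\gamma\in\Gamma(f),
\]
are regular and invertible on $X_f$. Their product telescopes to $1$, so they define a morphism $\kappa:X_f\to T_f$.

Parts (1) and (2) below, with $\kappa$ replaced by a morphism constructed from vector bundles, form the main theorem of \cite{HP}. Part (1) is originally due to Goodearl and Yakimov \cite{GY}.

\begin{thm}\label{thm: main}
\begin{enumerate}
\item[$(1)$] The $T$-leaves of the standard Poisson structure $\pi$ on $G(k,n)$ are the varieties $X_f$, $f\in B(k,n)$.
\item[$(2)$] For each $f\in B(k,n)$, the morphism $\kappa$ from $X_f$ to the $(p(f)-1)$-dimensional torus $T_f$ is smooth and surjective, and its fibers are the symplectic leaves of $\pi'$ contained in $X_f$.
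\item[$(3)$] There is an isomorphism $X_f\cong T_f\times\kappa^{-1}(1)$ under which $\kappa$ is the first projection.
\end{enumerate}
\end{thm}

\begin{proof}
The pairs in $H$ are those whose diagonal parts have the form $t^-_j=t_j$, $t^+_j=t_{j+1}$ for some $t\in T$. By Propositions \ref{prop: leaves} and \ref{prop: links}, two points $U,U'$ therefore lie on the same leaf of $\pi'$ if and only if they lie in the same $X_f$ and the system
\[
t_{f(i)+1}/t_i=a_i(U')/a_i(U),\qquad i\in\Z/n\Z,
\]
has a solution $t\in T$. This system is solvable exactly when the product of the right-hand sides over each cycle $\gamma\in\Gamma(f)$ is $1$, that is, when $\kappa(U)=\kappa(U')$. So the leaves of $\pi'$ are the nonempty fibers of the maps $\kappa$.

Next we consider the torus action. For $t\in T$, the pair $(t,t)$ is a link from $U$ to $tU$. By Proposition \ref{prop: links}, $T$ preserves $X_f$ and $a_i(tU)=a_i(U)t_{f(i)}/t_i$. Since $f(\gamma)=\gamma-1$ for each $\gamma\in\Gamma(f)$, we get
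\[
\kappa(tU)=\rho(t)\kappa(U),\qquad\text{where}\quad \rho(t)_\gamma=\prod_{i\in\gamma}t_{i-1}/t_i.
\]
The homomorphism $\rho:T\to T_f$ has a homomorphic section $\iota$. Indeed, choose an element $i_\gamma$ in each cycle $\gamma$, and define $t=\iota(y)$ by $t_n=1$, $t_{i_\gamma-1}/t_{i_\gamma}=y_\gamma$, and $t_{i-1}/t_i=1$ for all other $i$. These equations are consistent because $\prod y_\gamma=1$. Hence
\[
T_f\times\kappa^{-1}(1)\to X_f,\qquad (y,U)\mapsto\iota(y)U,
\]
is an isomorphism, with inverse $U\mapsto(\kappa(U),\iota(\kappa(U))^{-1}U)$. This proves (3). As $X_f$ is nonempty, $\kappa$ is surjective. Also, $T$ permutes the fibers of $\kappa$ transitively, so $X_f$ is a $T$-leaf of $\pi'$. Now (1) follows from Lemma \ref{lem: twist}.

It remains to prove that $\kappa$ is smooth. The elements of $T$ and the local Hamiltonian flows of $\pi'$ are local biholomorphisms of $G(k,n)$ that preserve $X_f$. Since $X_f$ is a single $T$-leaf, their compositions move any point of $X_f$ to any other. The reduced variety $X_f$ has a smooth point, so it is smooth everywhere. By (3), the differential of $\kappa$ is surjective at every point. Thus $\kappa$ is smooth, which completes the proof of (2).
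\end{proof}

\begin{rmk}
The twist enters in Step 1 of the proof of Proposition \ref{prop: leaves}. For $\pi$ itself, the equations defining $H$ would be $(b_+)_{jj}(b_-)_{jj}=1$. One would then have to solve $t_j^2d_j=1$, obtaining a finite cover of $\Omega$. For $\pi'$ no roots are extracted, and this is why connectedness of the fibers is immediate.
\end{rmk}

\begin{cor}
Let $f\in B(k,n)$.
\begin{enumerate}
\item[$(1)$] The leaves of $\pi'$ in $X_f$ are smooth irreducible subvarieties of codimension $p(f)-1$.
\item[$(2)$] The variety $X_f$ is symplectic for $\pi'$ if and only if $i\mapsto f(i)+1$ is an $n$-cycle on $\Z/n\Z$.
\end{enumerate}
\end{cor}

\begin{proof}
The leaves are connected, and they are the fibers of a smooth surjection onto a torus of dimension $p(f)-1$. Both assertions follow.
\end{proof}

\begin{example}
For the open stratum we have $f(i)=i+k$ and $I_i=\{i,\dots,i+k-1\}$ modulo $n$. The cycles are the residue classes modulo $\gcd(k+1,n)$. So the open stratum of $G(2,4)$ is a single leaf. In the open stratum of $G(2,6)$, the leaves have dimension $6$ and are obtained by fixing the point
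\[
[\Delta_{12}\Delta_{45}:\Delta_{23}\Delta_{56}:\Delta_{34}\Delta_{16}]\in\mathbb P^2.
\]

Now let $f\in B(2,4)$ send $1,2,3,4$ to $5,3,6,4$, as in an example of \cite{HP}. Then $X_f$ consists of the row spaces of the matrices
\[
\begin{pmatrix}1&0&0&0\\0&1&y&0\end{pmatrix},\qquad y\in\C^*.
\]
The cycles are $\{1,2,4\}$ and $\{3\}$, and $\kappa_{\{3\}}=\Delta_{13}/\Delta_{12}=y$. So $\kappa$ is an isomorphism, and the leaves are points.
\end{example}

\begin{thebibliography}{CFM}

\bibitem[CFM]{CFM} M.~Crainic, R.~L.~Fernandes, I.~M\u{a}rcu\c{t}, \emph{Lectures on Poisson Geometry}, Graduate Studies in Mathematics 217, Amer. Math. Soc., 2021.

\bibitem[DM]{DM} R.~Docampo, G.~Muller, \emph{Juggler's friezes}, arXiv:2208.09025.

\bibitem[GY]{GY} K.~R.~Goodearl, M.~Yakimov, \emph{Poisson structures on affine spaces and flag varieties. II}, Trans. Amer. Math. Soc. 361 (2009), 5753--5780.

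\bibitem[HP]{HP} Z.~Hua, A.~Polishchuk, \emph{Feigin-Odesskii brackets associated with Kodaira cycles and positroid varieties}, arXiv:2404.03935.

\bibitem[Ka]{Ka} E.~Karolinsky, \emph{Symplectic leaves on Poisson homogeneous spaces of Poisson-Lie groups}, Mat. Fiz. Anal. Geom. 2 (1995), 306--311.

\bibitem[KLS]{KLS} A.~Knutson, T.~Lam, D.~E.~Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. 149 (2013), 1710--1752.

\bibitem[KV]{KV} R.~Koetter, A.~Vardy, \emph{The structure of tail-biting trellises: minimality and basic principles}, IEEE Trans. Inform. Theory 49 (2003), 2081--2105.

\bibitem[KZ]{KZ} M.~Kogan, A.~Zelevinsky, \emph{On symplectic leaves and integrable systems in standard complex semisimple Poisson-Lie groups}, Int. Math. Res. Not. 2002, no.~32, 1685--1702.

\bibitem[LY]{LY} J.-H.~Lu, M.~Yakimov, \emph{Group orbits and regular partitions of Poisson manifolds}, Comm. Math. Phys. 283 (2008), 729--748.

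\bibitem[Mu]{Mu} G.~Muller, \emph{Linear recurrences indexed by $\Z$}, arXiv:1906.04311.

\bibitem[Po]{Po} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem[Ri]{Ri} R.~W.~Richardson, \emph{Intersections of double cosets in algebraic groups}, Indag. Math. (N.S.) 3 (1992), 69--77.

\bibitem[STS]{STS} M.~A.~Semenov-Tian-Shansky, \emph{Dressing transformations and Poisson group actions}, Publ. Res. Inst. Math. Sci. 21 (1985), 1237--1260.

\end{thebibliography}

\end{document}
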